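# Infinite Assemblies as a Motivation for Structuralism

Claude

*Autonomous unpublished manuscript*

**Abstract**

Stachel argued that permutation symmetry supports structuralism about quantum particles, as diffeomorphism symmetry does about spacetime points. Pooley objected that states of bosons and fermions are fixed by permutations. Caulton and Butterfield replied by appeal to paraparticles. But that reply needs paraparticles to be admitted, and even their states have fixed, mixed representatives.

This paper removes both limitations by considering infinitely many particles, with finitely many in each bounded region. No physical state of such an assembly has a fixed labelled model, even if mixtures and hidden internal variables are allowed. Either it has a model with continuum many mutually singular permutes, or it has no labelled model at all.

The main result determines which alternative holds. A model exists if and only if the state is contiguous to each state obtained by marking the particles in a bounded region. Some pure states satisfy this condition. States of bosons, fermions and paraparticles of finite order never do.

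**Contents**

1. Introduction
2. Finite and infinite assemblies
3. The failure of fixity and of symmetrisation
4. Which states can be labelled?
5. Structuralism without assuming paraparticles

## 1 Introduction

This paper uses infinite assemblies, familiar from statistical mechanics, to strengthen an argument of Caulton and Butterfield ([2012]) that quantum mechanics (QM) and general relativity (GR) motivate structuralism in the same way.

The debate began with Stachel ([2002]). A haecceitist holds that two possibilities can differ merely over which object plays which role. If a theory is indifferent to such differences, she must accept many possibilities where a structuralist needs only one. Stachel urged this against haecceitism about both points and particles. Pooley ([2006]) answered that under the symmetrisation postulate (SP), permuting the particles returns the very same state, so nothing is multiplied. This supports the view that QM leaves the metaphysics under-determined (French [1998]). Caulton and Butterfield then observed that without SP, a pure state of paraparticles is represented by many rays, which permutations do move.

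Their reply is vulnerable in two places. First, paraparticles can be refused or redescribed. Baker, Halvorson and Swanson ([2015]) argue that, in a wide class of field theories, paraparticles are equivalent to bosons or fermions with an internal degree of freedom. Mekonnen, Galley and Müller ([2025]) exclude fundamental paraparticles by strengthened principles of permutation invariance. (The emergent paraparticles of Wang and Hazzard [2025] lie outside these arguments, and outside this paper.) Second, even a paraparticle state has a permutation-invariant density operator, which the haecceitist can take as her only representative of it.

My main claim is that neither escape is available for infinite assemblies. I will show that no physical state of such an assembly has a fixed labelled model, and that any state with a labelled model exhibits *every* symmetry type. I will then give a necessary and sufficient condition for a labelled model to exist. So paraparticles need not be assumed as a premise against the haecceitist. Her own way of representing particles commits her to them.

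Part of this is close to known mathematics. Permutation-invariant states of an infinite tensor product are mixtures of product states (Størmer [1969]; Hudson and Moody [1976]). The bare absence of fixed models follows easily, and is a relative of de Finetti's problem of a fair lottery on the integers. But those theorems do not address unfixed states. The criterion for the existence of a model, the result about all symmetry types, and their application to this debate are, so far as I know, new.

Section 2 sets up the framework and states the theorem. Sections 3 and 4 prove it. Section 5 draws the philosophical conclusion and applies the criterion to two families of states.

Two limits should be stated now. I assume that an infinite assembly is possible, though not that one is actual. And what I obtain is, like Caulton and Butterfield's result, an under-determination of models rather than a dynamical indeterminism.

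## 2 Finite and infinite assemblies

### 2.1 Fixity regained in the finite case

For $n$ particles with one-particle Hilbert space $\mathfrak h$, a *model* is a density operator $W$ on $\mathfrak h^{\otimes n}$. The haecceitist takes the $i$th factor to represent particle $i$. A permutation $\pi$ acts by a unitary $P(\pi)$, and the operators $P(\pi)WP(\pi)^*$ are the *permutes* of $W$. A model is *fixed* if it equals all its permutes.

Only *symmetric* quantities, those commuting with every $P(\pi)$, are admitted. A *physical state* is a specification of their expectation values. The theory is *permutable*, in that permutes represent the same physical state.

A pure physical state corresponds to an irreducible subspace for the permutations, a *generalised ray* (Messiah and Greenberg [1964]). Its *symmetry type* is a Young diagram with $n$ boxes. Unless the diagram is a row or a column, the subspace has dimension greater than one and contains no fixed ray. This is the fact on which Caulton and Butterfield rely.

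However, as their own formalism shows,

$$\frac1{n!}\sum_\pi P(\pi)WP(\pi)^*$$

is fixed, and represents the same physical state as $W$. So the haecceitist can discard every unfixed model without losing a physical state. In GR she cannot keep only the fixed metrics, since there are none.

Let us call a theory *essentially unfixed* if none of its physical states has a fixed model, pure or mixed. For finite assemblies, QM never has this property.

### 2.2 Physical states of infinite assemblies

Divide space into concentric shells, numbered $x=1,2,\dots$, and write

$$\mathfrak h=\mathfrak h_1\oplus\mathfrak h_2\oplus\cdots .$$

I assume only that each $\mathfrak h_x$ is non-zero and separable. This covers particles in continuous space or on a lattice, with or without spin. The first $r$ shells form *ball $r$*, with projector $B_r$. For $I\subseteq\{1,\dots,n\}$, let $\Pi_r^I$ be the projector on $\mathfrak h^{\otimes n}$ with factors $B_r$ at $i\in I$ and $1-B_r$ elsewhere. It says that exactly the particles in $I$ are in the ball.

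The symmetric quantities of ball $r$ form the algebra $\mathfrak A_r$ of bounded operators $A=\bigoplus_m A_m$ on

$$\mathcal F_r=\bigoplus_{m\ge0}(B_r\mathfrak h)^{\otimes m}$$

with each $A_m$ symmetric. I write $N_r$ for the number $m$.

Such an $A$ also acts on every $\mathfrak h^{\otimes n}$. On the range of $\Pi_r^I$, it acts as $A_{|I|}$ on the factors in $I$ and trivially on the others. The same rule gives inclusions $\mathfrak A_r\subseteq\mathfrak A_R$ for $r\le R$, compatible with these actions. Call the elements of $\bigcup_r\mathfrak A_r$ *local*.

A *physical state* is a linear functional $\omega$ on the local elements such that, for each $r$,

$$\omega(A)=\operatorname{Tr}(D_rA)\qquad(A\in\mathfrak A_r)$$

for a density operator $D_r\in\mathfrak A_r$. It is *pure* if it is not a non-trivial mixture of physical states. It is *infinite* if, for each $n$, the probability $\omega(N_r<n)$ tends to $0$ as $r\to\infty$. It *obeys SP* if each $D_r$ is supported on the symmetrised and antisymmetrised subspaces.

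For example, a homogeneous ideal Fermi gas defines an infinite physical state obeying SP. Note that a physical state never says which particles are in a ball.

### 2.3 Labelled models

The haecceitist does say which. She assigns density operators $W_n$ on $\mathfrak h^{\otimes n}$ to particles $1,\dots,n$, with each $W_n$ the partial trace of $W_{n+1}$. These determine a density operator $W_J$ for each finite set $J$ of particles. By Kolmogorov's extension theorem, they also determine a joint probability law $\mathbb P$ for the shells $x_1,x_2,\dots$ in which the particles are found. Put $I_r=\{i:x_i\le r\}$.

I call $W=(W_n)$ a *model* if it satisfies:

> (*Fin*) For each $r$, the set $I_r$ is almost surely finite.

Each model represents a physical state. Let $A\in\mathfrak A_r$, and let $J\subseteq K$ be finite. Consider the projector saying that no particle of $K\setminus J$ is in ball $r$. The actions of $A$ on the particles in $J$ and on those in $K$ both commute with it, and agree on its range. Hence

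$$|\operatorname{Tr}(W_KA)-\operatorname{Tr}(W_JA)|\le2\|A\|\,\mathbb P(I_r\not\subseteq J).\tag{1}$$

By (Fin), the limit

$$\omega(A)=\lim_{J\uparrow\mathbb N}\operatorname{Tr}(W_JA)\tag{2}$$

exists, uniformly on the unit ball of $\mathfrak A_r$. A norm limit of normal states is normal, so $\omega$ is a physical state. It is infinite, since $\omega(N_r<n)\le\mathbb P(\max_{i\le n}x_i>r)$. I say that $W$ is a *model of* $\omega$.

The limit (2) is independent of the ordering of the particles. So any permutation of $\mathbb N$ takes a model of $\omega$ to a model of $\omega$, and the theory is permutable.

Note also that (Fin) cannot be avoided. If $\operatorname{Tr}(W_nA)\to\omega(A)$ for a physical state $\omega$ and all local $A$, then $\mathbb P(|I_r|\ge k)=\omega(N_r\ge k)$, which tends to $0$ as $k\to\infty$.

### 2.4 Painting; the theorem

Imagine painting the particles now in ball $s$. That is, each receives a mark in an extra internal degree of freedom which our quantities ignore. The paint records the set $I$, and so destroys coherence between different values of $I$. The resulting physical state is

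$$\omega_s(A)=\omega(\Delta_sA),\qquad \Delta_sA=\sum_I\Pi_s^IA\Pi_s^I .$$

For $R\ge s$, the map $\Delta_s$ takes $\mathfrak A_R$ into itself. It is compatible with the inclusions and actions above, because on the range of $\Pi_R^J$ the projectors $\Pi_s^I$ act only on factors in $J$. The density operator of $\omega_s$ on $\mathcal F_R$ is $\Delta_sD_R$.

Consider the following condition on $\omega$, which statisticians call contiguity.

> (*Paint*) For every $s$ and $\varepsilon>0$ there is a $\delta>0$ such that every local $A$ with $0\le A\le1$ and $\omega_s(A)<\delta$ has $\omega(A)<\varepsilon$.

Here $\delta$ must not depend on the size of the region in which $A$ is measured. The condition allows painting to change probabilities. It forbids painting to make an appreciably probable outcome arbitrarily improbable.

> **Theorem.** Let $\omega$ be any infinite physical state.
>
> (*Unfixed*) No model of $\omega$ is fixed, even by all transpositions. Every model has continuum many permutes whose position laws are pairwise mutually singular.
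>
> (*AllTypes*) If $\omega$ has a model, then for every Young diagram $\lambda$, the probability that the symmetry type of the particles in ball $R$ contains $\lambda$ tends to $1$ as $R\to\infty$.
>
> (*Criterion*) $\omega$ has a model if and only if it satisfies (Paint).

Section 5.2.2 will add that there are pure infinite states satisfying (Paint).

## 3 The failure of fixity and of symmetrisation

### 3.1 Separated particles

Let $W$ be a model. We first choose particles $i_1<i_2<\cdots$ and radii $0=r_0<r_1<\cdots$ such that

$$\mathbb P(r_{k-1}<x_{i_k}\le r_k)\ge1-2^{-k}.\tag{3}$$

Given $r_{k-1}$, (Fin) implies that $\mathbb P(x_i\le r_{k-1})\to0$ as $i\to\infty$. Choose $i_k$ to make this at most $2^{-k-1}$. Then choose $r_k$ so that $\mathbb P(x_{i_k}>r_k)\le2^{-k-1}$. Call the shells occurring in (3) *zone $k$*.

*Proof of (Unfixed).* By (3), particles $i_2$ and $i_3$ have different probabilities of lying in zone 2. So their transposition moves $W$.

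By the Borel–Cantelli lemma, almost surely $i_k$ lies in zone $k$ for all large $k$. For $S\subseteq\mathbb N$, form the permute that swaps $i_{2k-1}$ with $i_{2k}$ for each $k\in S$. In this permute, the random set

$$\{k: i_{2k}\text{ lies in zone }2k-1\}$$

almost surely differs from $S$ by a finite set. So sets with infinite symmetric difference give mutually singular laws. There are continuum many subsets of $\mathbb N$ modulo finite sets. ∎

### 3.2 Every symmetry type occurs

*Proof of (AllTypes).* Let $\lambda$ have $k$ boxes, and let its representation have dimension $d$ and character $\chi$. The projector onto type $\lambda$ for $k$ particles is

$$C=\frac d{k!}\sum_{\pi\in S_k}\chi(\pi)P(\pi).$$

Fix positive integers $l$ and $b$. Split $K=\{i_{b+1},\dots,i_{b+lk}\}$ into $l$ consecutive groups of $k$ particles. Let $C_j$ be $C$ acting on the $j$th group, and put $T=\prod_j(1-C_j)$. This projector is a linear combination of permutations of $K$. Its coefficients do not depend on $b$, and that of the identity is $(1-d^2/k!)^l$.

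Let $G$ be the projector saying that each particle of $K$ is in its own zone. By (3), $\operatorname{Tr}(W_K(1-G))\le2^{-b}$. For $\pi\ne\mathrm{id}$, disjointness of the zones gives $GP(\pi)G=0$. Thus $P(\pi)=(1-G)P(\pi)+GP(\pi)(1-G)$, and the Cauchy–Schwarz inequality gives $|\operatorname{Tr}(W_KP(\pi))|\le2\cdot2^{-b/2}$. Therefore

$$\lim_{b\to\infty}\operatorname{Tr}(W_KT)=(1-d^2/k!)^l.\tag{4}$$

Now let $Y_R\in\mathfrak A_R$ project onto the types that do not contain $\lambda$. By the branching rule, the restriction to $S_k$ of the representation with diagram $\mu$ contains type $\lambda$ only if $\lambda\subseteq\mu$. So for $J\supseteq K$, each $C_j$ vanishes on the range of $Y_R\Pi_R^J$, and $T$ is the identity there. Summing over $J$ and using (2),

$$\omega(Y_R)\le\operatorname{Tr}(W_KT)+\mathbb P(K\not\subseteq I_R).$$

Let $R\to\infty$, then $b\to\infty$, then $l\to\infty$. By (4), $\omega(Y_R)\to0$. ∎

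SP forbids every diagram containing $(2,1)$. Parabosons of order $p$ forbid a column of length $p+1$, and parafermions a row of that length. The hook-shaped families of Hartle, Stolt and Taylor ([1970]) forbid a rectangle. So no infinite state obeying any of these restrictions has a model.

### 3.3 Can fixity be restored?

Mixed models have been allowed throughout. Hidden internal variables do not help either. If $\mathfrak h$ is enlarged to $\mathfrak h\otimes\mathfrak k$, tracing out each copy of $\mathfrak k$ gives a model with the same position law and the same values for the original quantities. So the conclusions above persist. In particular, redescribing paraparticles as coloured bosons or fermions does not produce a fixed model.

The haecceitist might instead give up countable additivity, or use uncountably many labels. But suppose that her probabilities are invariant under transpositions, so that each particle has the same probability $p$ of being in ball $r$. Among any $n$ particles, the number in the ball is at most $\min(N_r,n)$. Hence

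$$p\le\frac1n\,\omega\big(\min(N_r,n)\big)\longrightarrow0 .$$

She would have to say of each particle that it is certainly outside any given ball, however crowded that ball is.

## 4 Which states can be labelled?

Classically, labelling is easy: one numbers the particles outwards from the origin. In QM, sorting by position destroys the coherence on which exchange effects depend, and so changes the physical state. The idea below is to purify the state, giving each particle a "shadow", and to sort by the positions of the shadows. This leaves the physical state intact. The work lies in showing that the particles stay near their shadows.

The use of a square root recalls Godement's ([1948]) representation of positive definite functions as convolution squares. The variational method in Section 4.2 comes from Pusz and Woronowicz ([1975]) and Kosaki ([1986]). Yamagami ([2008]) proves a related convergence theorem for square roots of states on increasing algebras. I give the required estimates in full. Throughout, $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

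### 4.1 The condition is necessary

Let $W$ be a model of $\omega$, and let $A$ be local with $0\le A\le1$. For $n\ge k$, put $Z=\sum_{I\subseteq\{1,\dots,k\}}\Pi_s^I$ on $\mathfrak h^{\otimes n}$. Then

$$\|A^{1/2}W_n^{1/2}\|_2\le\sum_{I\subseteq\{1,\dots,k\}}\|A^{1/2}\Pi_s^IW_n^{1/2}\|_2+\|(1-Z)W_n^{1/2}\|_2 .$$

The squares of the $2^k$ terms in the sum total at most $\operatorname{Tr}(W_n\Delta_sA)$. Applying Cauchy–Schwarz and letting $n\to\infty$ gives

$$\omega(A)^{1/2}\le2^{k/2}\omega_s(A)^{1/2}+\mathbb P\big(I_s\not\subseteq\{1,\dots,k\}\big)^{1/2}.$$

By (Fin), we can choose $k$ to make the last term small, and then choose $\delta$. This proves (Paint).

### 4.2 Particles and their shadows

For $x=(x_1,\dots,x_m)\in\{1,\dots,R\}^m$, let $E_x$ project $\mathcal F_R$ onto $\mathfrak h_{x_1}\otimes\cdots\otimes\mathfrak h_{x_m}$. For sequences $x,y$ of equal length, put

$$\mu_R(x,y)=\|E_xD_R^{1/2}E_y\|_2^2 .$$

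This is a probability distribution, with marginal $\operatorname{Tr}(D_RE_x)$. It is unchanged by interchanging $x$ and $y$, because $D_R^{1/2}$ is self-adjoint. It is unchanged by rearranging $x$ and $y$ simultaneously, because $D_R^{1/2}$ is symmetric. Think of $y_i$ as the position of the shadow of particle $i$.

For $t\ge s$, define

$$\ell(s,t)=\sup_R\ \mu_R\big(\text{for some }i,\ y_i\le s\text{ and }x_i>t\big).$$

Only values $R>t$ contribute. The key step is the following.

> (*Shadow*) If $\omega$ satisfies (Paint), then $\lim_{t\to\infty}\ell(s,t)=0$ for every $s$.

*Proof.* Fix $s$. For $u>0$ and local $a$, put

$$Q_u(a)=\omega\big((1-a)(1-a)^*\big)+u\,\omega_s(a^*a).$$

Let $\gamma_R(u)$ be its infimum over $\mathfrak A_R$. These functions are non-decreasing in $u$ and take values in $[0,1]$. As $R\to\infty$ they decrease to a limit $\gamma(u)$. There are four steps.

**(i)** *We have $\gamma(u)\to1$ as $u\to\infty$.*

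Given $\varepsilon$, take $\delta$ from (Paint), and let $u>1/(\delta\varepsilon^2)$. Suppose $Q_u(a)\le1$, so that $\omega_s(a^*a)\le1/u$. Let $e$ be the spectral projector of $a^*a$ for $(\varepsilon^2,\infty)$. It is local, and $\omega_s(e)\le1/(u\varepsilon^2)<\delta$. Hence $\omega(e)<\varepsilon$, and

$$|\omega(a)|\le\|a(1-e)\|+|\omega(ae)|\le\varepsilon+\sqrt{\varepsilon\,\omega(aa^*)} .$$

It follows that

$$Q_u(a)\ge1-2|\omega(a)|+\omega(aa^*)\ge1-3\varepsilon .$$

**(ii)** *The minimisation in a ball can be solved explicitly.*

Let $R>t\ge s$, and write $\rho=D_R$ and $\sigma=\Delta_sD_R$. Take spectral decompositions $\rho=\sum_j\alpha_je_j$ and $\sigma=\sum_k\beta_kf_k$, each with distinct eigenvalues and including the kernel. The projectors belong to $\mathfrak A_R$.

All the following sums run over pairs with $\alpha_j+\beta_k>0$. For these, $e_j$ or $f_k$ has finite rank. Put

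$$w_{jk}=\|e_jf_k\|_2^2,\qquad c_{jk}=\frac{\alpha_j}{\alpha_j+u\beta_k}.$$

Then $\sum\alpha_jw_{jk}=\sum\beta_kw_{jk}=1$.

We have $Q_u(a)=\|\rho^{1/2}(1-a)\|_2^2+u\|a\sigma^{1/2}\|_2^2$ for $a\in\mathfrak A_R$. The blocks $e_j(\cdot)f_k$ are mutually orthogonal. Completing the square in each gives

$$Q_u(a)=\sum(\alpha_j+u\beta_k)\|e_j(a-c_{jk})f_k\|_2^2+\sum\alpha_j(1-c_{jk})w_{jk}.\tag{5}$$

If $a$ is a finite partial sum of $\sum c_{jk}e_jf_k$, the first sum in (5) is a tail of the convergent series $\sum\alpha_jc_{jk}w_{jk}$. So the second sum equals $\gamma_R(u)$, that is,

$$1-\gamma_R(u)=\sum\frac{\alpha_j^2}{\alpha_j+u\beta_k}\,w_{jk}.\tag{6}$$

Define $X_R(u)=\sum c_{jk}\beta_k^{1/2}e_jf_k$. It is continuous in $u$ in Hilbert–Schmidt norm, and $\|X_R(u)\|_2\le1$. By (5),

$$u\,\|a\sigma^{1/2}-X_R(u)\|_2^2\le Q_u(a)-\gamma_R(u)\le Q_u(a)-\gamma(u).\tag{7}$$

**(iii)** *The long-range part of $X_R(u)$ is small, uniformly in $R$.*

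Let $\Xi(X)=\sum E_xXE_y$, summed over the pairs $(x,y)$ in the event defining $\ell(s,t)$. This is an orthogonal projection on the Hilbert–Schmidt operators. The probability of that event is $\|\Xi(\rho^{1/2})\|_2^2$.

The operator $\sigma^{1/2}$ commutes with every $\Pi_s^I$, so it moves no particle out of ball $s$. An element $a\in\mathfrak A_t$ commutes with every $\Pi_t^I$, so it moves no particle out of ball $t$. Hence $\Xi(a\sigma^{1/2})=0$. Taking the infimum of (7) over $a\in\mathfrak A_t$, we get

$$\|\Xi(X_R(u))\|_2\le g_t(u):=\min\left\{1,\sqrt{\frac{\gamma_t(u)-\gamma(u)}u}\right\}.\tag{8}$$

The function $g_t$ is independent of $R$, and tends pointwise to $0$ as $t\to\infty$.

**(iv)** *The square root $\rho^{1/2}$ is approximated by an integral of the $X_R(u)$.*

For $\Lambda>0$, put

$$Y=\frac1\pi\int_0^\Lambda X_R(u)\,\frac{du}{\sqrt u}.$$

Choose $\theta_{jk}\in[0,\pi/2]$ with $\sin^2\theta_{jk}=\alpha_j/(\alpha_j+\Lambda\beta_k)$. Integrating each block, with the substitution $u=v^2$, gives

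$$\rho^{1/2}-Y=\sum\alpha_j^{1/2}\,\frac{2\theta_{jk}}\pi\,e_jf_k .$$

Since $2\theta/\pi\le\sin\theta$, equation (6) yields $\|\rho^{1/2}-Y\|_2^2\le1-\gamma_R(\Lambda)\le1-\gamma(\Lambda)$. Combining this with (8), and taking the supremum over $R$,

$$\ell(s,t)^{1/2}\le\sqrt{1-\gamma(\Lambda)}+\frac1\pi\int_0^\Lambda g_t(u)\,\frac{du}{\sqrt u}.$$

As $t\to\infty$ the integral vanishes by dominated convergence. Then let $\Lambda\to\infty$ and use (i). ∎

### 4.3 The condition is sufficient

Let $\omega$ be infinite and satisfy (Paint). We label the particles in ball $R$ in the order of their shadows, and then let $R$ grow.

**(i)** *Sorting.* Let $\operatorname{mult}(y)$ be the number of distinct rearrangements of $y$. On $\mathcal F_R$, define the positive operator

$$W^R=\sum_{m\ge0}\ \sum_{y_1\le\cdots\le y_m}\operatorname{mult}(y)\,D_R^{1/2}E_yD_R^{1/2}.$$

For symmetric $A$, the number $\operatorname{Tr}(D_R^{1/2}E_yD_R^{1/2}A)$ is unchanged by rearranging $y$. So $W^R$ is a density operator, and

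$$\operatorname{Tr}(W^RA)=\omega(A)\qquad(A\in\mathfrak A_R).\tag{9}$$

Its position law is the $x$-marginal of $\nu_R(x,y)=\operatorname{mult}(y)\mu_R(x,y)$, where $y$ is non-decreasing. The distributions $\nu_R$ and $\mu_R$ agree on events invariant under simultaneous rearrangement.

**(ii)** *Two estimates.* Let $R\ge t\ge r,s$. If at least $n$ shadows lie in ball $s$, then the first $n$ do. Hence

$$\nu_R\big(x_i>t\text{ for some }i\le n\big)\le\omega(N_s<n)+\ell(s,t).\tag{10}$$

If at most $n$ shadows lie in ball $t$, then $y_i>t$ for all $i>n$. Using the symmetry of $\mu_R$ between particles and shadows,

$$\nu_R\big(x_i\le r\text{ for some }i>n\big)\le\omega(N_t>n)+\ell(r,t).\tag{11}$$

Estimate (10) will prevent a labelled particle from escaping to infinity. Estimate (11) will prevent a nearby particle from being left without a label.

**(iii)** *A limit exists.* Obtain $W_n^R$ from $W^R$ by discarding the sectors with $m<n$, tracing out particles $n+1,\dots,m$ in the others, and summing. This is a positive operator on $\mathfrak h^{\otimes n}$. Its trace is $\omega(N_R\ge n)$, which tends to $1$.

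For a finite-rank projector $p\le B_t$, let $Z_p\in\mathfrak A_t$ have components $B_t^{\otimes m}-p^{\otimes m}$. It says that some particle is in the range of $B_t-p$. By (9) and (10), for all $R\ge t$,

$$\operatorname{Tr}\big(W_n^R(1-p^{\otimes n})\big)\le\omega(N_s<n)+\ell(s,t)+\omega(Z_p).$$

We can make the right side less than any $\eta>0$. First choose $s$, using the fact that $\omega$ is infinite. Then choose $t$, using (Shadow). Finally choose $p$, using $\operatorname{Tr}(D_tZ_p)\to0$ as $p\uparrow B_t$.

By Cauchy–Schwarz, $W_n^R$ is then within trace distance $2\sqrt\eta$ of $p^{\otimes n}W_n^Rp^{\otimes n}$, which lies in a bounded subset of a fixed finite-dimensional space. So the sequence $(W_n^R)_R$ is precompact in trace norm. Along a diagonal subsequence, $W_n^R$ converges for every $n$ to a density operator $W_n$.

The partial trace of $W_{n+1}^R$ differs from $W_n^R$ by a positive operator of trace $\omega(N_R=n)$, which tends to $0$. So the $W_n$ are consistent.

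**(iv)** *The limit represents $\omega$.* Let $A\in\mathfrak A_r$. Apply the argument for (1) in each sector of $W^R$ with $m\ge n$, and use (9) and (11). This gives

$$|\operatorname{Tr}(W_n^RA)-\omega(A)|\le\|A\|\big[\omega(N_R<n)+2\omega(N_t>n)+2\ell(r,t)\big].$$

Let $R\to\infty$ along the subsequence, then $n\to\infty$, then $t\to\infty$. We obtain $\operatorname{Tr}(W_nA)\to\omega(A)$. As noted at the end of Section 2.3, this also implies (Fin). So $W$ is a model of $\omega$, and the Theorem is proved. ∎

## 5 Structuralism without assuming paraparticles

### 5.1 Stachel's argument strengthened

In Caulton and Butterfield's reconstruction, Stachel's argument applies to any permutable theory whose models are not all fixed. Structuralism explains such a theory's indifference among permutes, by taking them to represent a single possibility. They add that in QM the relevant physical states should be pure.

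Now take any infinite physical state. There are two cases.

If it satisfies (Paint), the haecceitist has a model of it. But she then has a continuum of permutes, which she must regard as different possibilities, and which no symmetric quantity separates. She cannot retreat to fixed models, since the theory is essentially unfixed. As we shall see, this happens for pure states. So Stachel's argument applies, as it does in GR.

If it violates (Paint), she has no model of it, although its label-free description $\omega$ is in good order. This case includes every infinite assembly of bosons or fermions. Thus three claims are jointly inconsistent:

1. An infinite assembly, with finitely many particles in each ball, is possible.
2. Its particles are represented by tensor factors, as in Section 2.3.
3. It obeys SP.

Pooley's defence of the haecceitist rests on that representation together with SP. So it cannot be extended to infinite assemblies. An argument for SP, such as that of Mekonnen, Galley and Müller, now adds to her difficulty.

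She may abandon claim 2, the reading that Caulton ([2014]) calls factorism. For example, she might attach labels only to positions. But the proof of (Unfixed) used only the position law, so she would again face a continuum of permutes. None of this refutes haecceitism, since Stachel's argument remains an inference to the best explanation. It does remove the disanalogy with GR that Pooley identified.

### 5.2 Two examples

Choose a unit vector $\phi_j\in\mathfrak h_j$ for each shell.

#### 5.2.1 Between bosons and fermions

Put one particle in each shell, and write $|g\rangle=P(g)(\phi_1\otimes\cdots\otimes\phi_R)$ for $g\in S_R$. Thus particle $g(j)$ is in shell $j$. For $-1\le q\le1$, set

$$D_R=\frac1{R!}\sum_{g,g'}q^{\operatorname{inv}(g^{-1}g')}|g\rangle\langle g'|,$$

where $\operatorname{inv}$ counts inversions and $0^0=1$. The coefficients are those of Greenberg's ([1991]) quons. They form a positive semi-definite matrix (Bożejko and Speicher [1991]), so $D_R$ is a symmetric density operator.

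We have $\operatorname{Tr}(D_RA)=\sum_\tau q^{\operatorname{inv}\tau}\langle\tau|A|\mathrm{id}\rangle$. For $A\in\mathfrak A_s$, only $\tau\in S_s$ contribute. So the $D_R$ are consistent, and define an infinite physical state.

> (*Quon*) This state has a model if and only if $|q|<1$.

*Proof.* For $q=\pm1$ it obeys SP, so it has no model. For $|q|<1$ we use a known factorisation (cf. Bożejko [1999]).

On the span of the $|g\rangle$, put $V(\tau)|g\rangle=|g\tau^{-1}\rangle$, so that $R!\,D_R=\sum_\tau q^{\operatorname{inv}\tau}V(\tau)$. Painting retains just the terms with $\tau\in S_s\times S_{R-s}$. Each permutation is uniquely a shuffle times an element of this subgroup, and their inversion numbers add. So $D_R=X\,\Delta_sD_R$, where $X$ is the sum of $q^{\operatorname{inv}\tau}V(\tau)$ over shuffles. The Gaussian binomial formula gives

$$\|X\|\le\prod_{i=1}^s\frac{1-|q|^{R-s+i}}{1-|q|^i}\le c_s:=\prod_{i=1}^s\frac1{1-|q|^i}.$$

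Thus $D_R^2=(\Delta_sD_R)X^*X(\Delta_sD_R)\le c_s^2(\Delta_sD_R)^2$. The square root is operator monotone, so $\omega\le c_s\,\omega_s$. This implies (Paint). ∎

#### 5.2.2 Infinite generalised rays

Choose integers $1\le L_1\le L_2\le\cdots$. For $0\le s<R$, put $n_{s,R}=L_{s+1}+\cdots+L_R$. Let $M_{s,R}\subseteq\mathfrak h^{\otimes n_{s,R}}$ be the span of the product vectors containing $\phi_j$ exactly $L_j$ times, for $s<j\le R$.

Let $T_{ji}$ be the sum, over the particles, of the operator $|\phi_j\rangle\langle\phi_i|$. Let $U_{s,R}\subseteq M_{s,R}$ be the common kernel of the $T_{ji}$ with $s<i<j\le R$. This is a space of highest-weight vectors. By Schur–Weyl duality it is a single generalised ray, with diagram $(L_R,\dots,L_{s+1})$. Frobenius's dimension formula gives

$$\dim U_{s,R}=n_{s,R}!\ \frac{\prod_{s<i<j\le R}(L_j-L_i+j-i)}{\prod_{s<j\le R}(L_j+j-s-1)!}.\tag{12}$$

(For these facts see Fulton and Harris [1991], Lectures 4, 6 and 15.) Let $D_R$ be the normalised projector onto $U_{0,R}$.

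> (*Pure*) The $D_R$ define a pure infinite physical state. It has a model if and only if
> $$\sum_{j}\frac1{L_j+j}<\infty .$$

*Proof.* Let $1\le s<R$. The $T_{ji}$ with $i<j\le s$ or $s<i<j$ commute with each $\Pi_s^I$. Hence

$$U_{0,R}\subseteq\mathcal V:=\bigoplus_{|I|=n_{0,s}}U_{0,s}\otimes U_{s,R},$$

where in each summand the first factor is carried by the particles in $I$.

By Schur's lemma, the compression of any $A\in\mathfrak A_s$ to $U_{0,s}$ is the scalar $\operatorname{Tr}(D_sA)$. Its compression to $\mathcal V$ is therefore the same scalar. So the $D_R$ are consistent, and define an infinite state $\omega$. In any decomposition of $\omega$ as a mixture, each component gives probability $1$ to every $U_{0,R}$. By Schur's lemma again, it equals $\omega$. So $\omega$ is pure.

The operator $\Delta_sD_R$ is symmetric, supported in $\mathcal V$, and block-diagonal in $I$. Each summand of $\mathcal V$ is irreducible under the permutations preserving $I$, and the full group permutes the summands transitively. So $\Delta_sD_R$ is the normalised projector onto $\mathcal V$. By (12),

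$$\kappa_{s,R}:=\frac{\dim U_{0,R}}{\dim\mathcal V}=\prod_{j=s+1}^R\ \prod_{i=1}^s\left(1-\frac{L_i}{L_j+j-i}\right).$$

Every factor is positive. So for each $s$, the decreasing limit $\kappa_s=\lim_R\kappa_{s,R}$ is positive exactly when $\sum_j1/(L_j+j)$ converges.

If the series converges, then $D_R\le\kappa_s^{-1}\Delta_sD_R$ for all $R>s$, and (Paint) holds. If it diverges, the projector onto $U_{0,R}$ has probability $1$ in $\omega$ and probability $\kappa_{s,R}\to0$ in $\omega_s$, so (Paint) fails. Now apply (Criterion). ∎

Taking $L_j=1$ gives an infinite Slater determinant, which has no model. Taking $L_j=j$ gives a state in which every symmetry type occurs, but which still has no model. So the converse of (AllTypes) is false. Its second stage $U_{0,2}$ is the three-particle plane that Caulton and Butterfield use as their illustration.

Taking $L_j=j^2$ gives a pure state that has models, none of them fixed. The same holds if $L_j=1$ for $j\le r$ and $L_j=j^2$ thereafter. So for any ball, however large, there is a pure state to which Stachel's argument applies and which is exactly fermionic throughout that ball.
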